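\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate,a4wide,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\uu}{\mathbf{1}}
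\newcommand{\eps}{\varepsilon}
\newcommand{\DG}{\Delta^{\Gamma}}
\newcommand{\SG}{S^{\Gamma}}

\title{A Littlewood-Paley description of Besov and Triebel-Lizorkin\\ modelled distributions at every regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Perkowski described modelled distributions of H\"older type by paraproducts, outside a discrete set of regularities, and conjectured that their description extends to the Besov scale. We prove a description that holds at every regularity, in the Besov and the Triebel-Lizorkin scale. It confirms the conjecture and identifies exactly the regularities at which the original description can fail. For regularity structures on which polynomials act freely, we deduce that at all other regularities the modelled distributions form a product of classical function spaces.
\end{abstract}

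\section{Introduction}

Regularity structures \cite{Hai} and paracontrolled calculus \cite{GIP} offer two ways of saying that the solution of a singular SPDE resembles, on small scales, a combination of known reference objects. The first uses local expansions. A \emph{modelled distribution} $F\in\DD^\gamma$ takes values in a graded space $\bigoplus_{\alpha\in A,\,\alpha<\gamma}\tT_\alpha$ and satisfies
\[
\|(F_y-\Gamma_{yx}F_x)^\alpha\|\lesssim\|y-x\|_\s^{\gamma-\alpha}\,,
\]
where the operators $\Gamma_{yx}$ are part of a model and $\s=(\s_1,\dots,\s_d)$ is a scaling of $\RR^d$. The second works with frequencies and asks that a function become more regular once a paraproduct is removed from it.

Following a suggestion in \cite{GIP}, Martin and Perkowski \cite{MP} showed that the two requirements agree. They introduced paraproducts $P(F,\Gamma^\alpha)$ and a space $\BB^\gamma$, defined by two conditions. The remainders $F^\alpha-P(F,\Gamma^\alpha)$ have to lie in $B^{\gamma-\alpha}_{\infty,\infty}$, and a \emph{structure condition} has to hold: with the Littlewood-Paley low-pass kernels $\Psi^{<j}$ and
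\begin{equation}\label{eq:Z}
(Z^k_jF)_x:=\int\dd v\,\partial^k\Psi^{<j}_{x-v}\,(F_v-\Gamma_{vx}F_x)\,,\qquad k\in\NN^d\,,
\end{equation}
the component $(Z^k_jF)^\alpha$ has to vanish as $j\to\infty$ whenever $|k|_\s<\gamma-\alpha$. Their main result \cite[Theorem 4.1]{MP} is
\begin{equation}\label{eq:MP}
\DD^\gamma=\BB^\gamma\qquad\text{for }\gamma\notin A+\NN\,.
\end{equation}
Two questions remained open. The first concerns integrability. Hairer and Labb\'e \cite{HL} defined spaces $\DD^\gamma_{p,q}$ of Besov type (see also \cite{LPT}, and \cite{HR} for the Triebel-Lizorkin scale), and the closing remark of \cite{MP} conjectures that they coincide with the corresponding spaces $\BB^\gamma_{p,q}$. The second concerns $\gamma\in A+\NN$, where \eqref{eq:MP} was not expected to hold and no substitute was proposed.

The closest later work is due to Bailleul and Hoshino \cite{BH1,BH2}. For concrete regularity structures that satisfy four algebraic assumptions (A)--(D), they identify a weighted H\"older space of modelled distributions with a product of weighted H\"older spaces \cite[Theorem 2]{BH2}. They verify these assumptions for the structures of \cite{BHZ} when the degrees are rationally independent \cite[Theorem 3]{BH2}. Here too $p=q=\infty$, and integer values of $\gamma-\alpha$ are excluded. Hoshino \cite{Hos} treats iterated paraproducts in general Besov spaces, and further links between the two theories are developed in \cite{BM,BrM}.

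This article answers both questions, for arbitrary regularity structures. Let $e_1,\dots,e_d$ be the unit multi-indices and put
\[
A_\s:=A+\{\s_1,\dots,\s_d\}\,.
\]
Theorems \ref{thm:main} and \ref{thm:exc} contain the following statement.

\begin{theorem*}
Let $\gamma\in\RR$, $1\le p\le\infty$ and $0<q\le\infty$. For any model, $F$ belongs to $\DD^\gamma_{p,q}$ if and only if, for all homogeneities $\alpha<\gamma$ and all $i\in\{1,\dots,d\}$,
\begin{enumerate}[(i)]
\item $F^\alpha-P(F,\Gamma^\alpha)\in B^{\gamma-\alpha}_{p,q}$,
\item $(Z^{e_i}_jF)^\alpha\to0$ almost everywhere if $\alpha+\s_i<\gamma$,
\item $\big((Z^{e_i}_jF)^\alpha\big)_j\in\ell^q(L^p)$ if $\alpha+\s_i=\gamma$.
\end{enumerate}
On a given regularity structure, the identity $\DD^\gamma_{p,q}=\BB^\gamma_{p,q}$ holds for all models and all such $p,q$ if and only if $\gamma\notin A_\s$.
\end{theorem*}

The characterization also holds in the Triebel-Lizorkin scale, and for $p<1$ under the restriction on the smoothness that is familiar from classical function spaces. Only the first order part of the structure condition appears in it, which is why the exceptional set is $A_\s$ rather than $A+\NN$. For $\gamma\in A_\s$ we show that elements of $\BB^\gamma_{\infty,\infty}$ miss the defining bound of $\DD^\gamma_{\infty,\infty}$ by at most one logarithm, and that for sufficiently rough models the two spaces still coincide. Finally, Theorem \ref{thm:free} solves the structure condition when $\gamma\notin A_\s$ and polynomials act freely on $\tT$. The result is an isomorphism of $\DD^\gamma_{p,q}$ with a product of Besov spaces. Its hypothesis concerns only multiplication by polynomials, so that assumptions (B)--(D) of \cite{BH2} and rational independence are not needed. Our coordinates differ from those of \cite{BH2}, and we do not parametrize the models.

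The proofs rest on one observation. Since $\Gamma_{vu}=\Gamma_{v0}\Gamma_{0u}$, the paraproduct of \cite{MP} is an ordinary Bony paraproduct of $u\mapsto\Gamma_{0u}F_u$ with $v\mapsto\Gamma_{v0}$. It is therefore the former function, and not $F$, that should be decomposed into Littlewood-Paley blocks. The resulting operators are spectrally localized relatives of the local averages used in \cite{HL}, and the way we measure them resembles the theory of matrix-weighted Besov spaces \cite{Rou}. The maximal function arguments are adapted from the classical theory \cite{Tri}.

\subsubsection*{Structure of this article}
Section \ref{sec:back} fixes the function spaces and the assumptions on the model. Section \ref{sec:para} introduces the transported blocks and relates them to paraproducts. The characterization is proved in Section \ref{sec:main}. Section \ref{sec:exc} examines the exponents in $A_\s$, and Section \ref{sec:free} contains the parametrization.

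\subsection*{Notation}
We have $\NN=\{0,1,\dots\}$, and the entries of $\s$ are positive integers. We set
\[
\|x\|_\s=\max_i|x_i|^{1/\s_i}\,,\qquad|k|_\s=\sum_ik_i\s_i\,,\qquad|\s|=\sum_i\s_i\,,\qquad2^{j\s}x=(2^{j\s_i}x_i)_i\,,
\]
and further
\[
B_j(x)=\{y:\|y-x\|_\s\le2^{-j}\}\,,\qquad\omega_j(x)=1+2^j\|x\|_\s\,.
\]
Note that $\omega_j(x+y)\le\omega_j(x)\omega_j(y)$. The indices $j,m$ run through the integers $\ge-1$, and sequences with a smaller index set are extended by zero. As in \cite{MP}, we often write $F_x$ for $F(x)$ and place the differential next to the integral sign. Averages are denoted by $\fint$. The \emph{spectrum} of a function is the support of its Fourier transform, taken with the kernel $e^{-2\pi\ii x\cdot\xi}$. Constants in $\lesssim$ and $\approx$ never depend on $j$, $m$, points of $\RR^d$, or the function being estimated.

\section{Background}\label{sec:back}

\subsection{Anisotropic function spaces}

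We use the dyadic partition of \cite{MP}. Let $\varphi_{-1}\in C_c^\infty(\RR^d;[0,1])$ be even, equal to $1$ near $\{\|\xi\|_\s\le1\}$ and supported in $\{\|\xi\|_\s\le2\}$. For $j\ge0$ let $\Psi^{<j}$ be the inverse Fourier transform of $\varphi_{-1}(2^{-j\s}\cdot)$, and set
\[
\Psi^{<-1}=0\,,\qquad\Psi^j=\Psi^{<j+1}-\Psi^{<j}\,,\qquad\Delta_jf=\Psi^j*f\,,\qquad S_jf=\Psi^{<j}*f\,.
\]
A Schwartz function $\phi$ depending on $j$ is a \emph{kernel at scale $j$} if $|\phi|\lesssim2^{j|\s|}\omega_j^{-N}$ for every $N$. Examples are $2^{-j|k|_\s}\partial^k\Psi^j$ and $2^{-j|k|_\s}\partial^k\Psi^{<j}$.

Let $0<p,q\le\infty$. Throughout, $Y$ is one of the following spaces of sequences of functions:
\begin{align*}
&\text{Besov case:}&&Y=\ell^q(L^p)\,,&&r_Y:=\min(1,p)\,,\\
&\text{Triebel-Lizorkin case:}&&Y=L^p(\ell^q)\text{ with }p<\infty\,,&&r_Y:=\min(1,p,q)\,.
\end{align*}
We write $\sigma_Y=|\s|(1/r_Y-1)$, and we say ``norm'' also for quasi-norms.

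\begin{definition}
For a complex Banach space $E$ and $\theta\in\RR$, the space $B^\theta_Y(E)$ consists of the $E$-valued tempered distributions $f$ for which $\|f\|_{B^\theta_Y}:=\|(2^{j\theta}\|\Delta_jf\|_E)_j\|_Y$ is finite.
\end{definition}

Given $r\in(0,r_Y)$, $K\ge(|\s|+1)/r$ and $\eps>0$, which will be chosen in the next subsection, put
\[
\sigma=|\s|(1/r-1)\,,\qquad\eta_j=2^{j|\s|}\omega_j^{-|\s|-1}\,,\qquad\rho_j=2^{j|\s|}\omega_j^{-K}\,.
\]
For a function $b\ge0$ and for a sequence of functions $b_m\ge0$ we define, respectively,
\[
\M b=\sup_j\,(\eta_j*b^r)^{1/r}\,,\qquad b^*_j=\sum_m2^{-\eps|j-m|}\M b_m\,.
\]
The function $(\M b)^r$ is dominated by the composition of the $d$ one-dimensional Hardy-Littlewood maximal operators applied to $b^r$. These operators are bounded on $L^{p/r}$ and, in the Triebel-Lizorkin case, on $L^{p/r}(\ell^{q/r})$ by the Fefferman-Stein inequality \cite{FS}. Moreover, convolution in the index with a geometrically decaying sequence is bounded on $Y$, because $\|\cdot\|_Y^{\min(1,p,q)}$ is subadditive. Hence
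\begin{equation}\label{eq:FS}
\|(\M b_j)_j\|_Y+\|b^*\|_Y\lesssim\|b\|_Y\,.
\end{equation}
Since $\sup_j\|b_j\|_{L^p}\le\|b\|_Y$, we also have
\begin{equation}\label{eq:ae}
2^{-j\theta}b_j\to0\quad\text{almost everywhere, for }b\in Y\text{ and }\theta>0\,.
\end{equation}

\begin{lemma}[Maximal estimates]\label{lem:max}
Let $b,c\ge0$ be measurable functions.
\begin{enumerate}[(a)]
\item If $c^r\lesssim\eta_m*b^r$, then $\sup_{B_m(x)}c\lesssim\M b(x)$.
\item If $b^r\lesssim\eta_m*b^r$, then $\rho_j*b\lesssim2^{(m-j)_+\sigma}\M b$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\eta_m(y-u)\le2^{(m-j)_+|\s|}\,\omega_j(x-y)^{|\s|+1}\,\eta_{\min(j,m)}(x-u)$, and so
\[
(\eta_m*b^r)(y)\le2^{(m-j)_+|\s|}\,\omega_j(x-y)^{|\s|+1}\,\M b(x)^r\,.
\]
Taking $j=m$ gives (a). In the situation of (b), raising this bound to the power $(1-r)/r$ gives
\[
\rho_j(x-y)\,b(y)^{1-r}\lesssim2^{(m-j)_+\sigma}\,\eta_j(x-y)\,\M b(x)^{1-r}\,.
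\]
Now multiply by $b(y)^r$ and integrate in $y$.
\end{proof}

\subsection{Models and modelled distributions}

We need only part of the definitions of \cite{Hai}. A regularity structure provides a locally finite set $A\subseteq\RR$, bounded from below, and a space $\tT=\bigoplus_{\alpha\in A}\tT_\alpha$, where the $\tT_\alpha$ are nonzero complex Banach spaces. We write $\tau^\alpha$, $\tau^{<\alpha}$, $\tau^{>\alpha}$ for the projections of $\tau\in\tT$ onto $\tT_\alpha$, $\tT^{<\alpha}:=\bigoplus_{\beta<\alpha}\tT_\beta$ and $\tT^{>\alpha}:=\bigoplus_{\beta>\alpha}\tT_\beta$.

Fix $\gamma\in\RR$. Homogeneities $\ge\gamma$ affect neither our spaces nor the condition $\gamma\in A_\s$, so we discard them. Thus $A$ is from now on a finite subset of $(-\infty,\gamma)$, which we may assume to be nonempty. A model provides linear maps $\Gamma_{yx}$ on $\tT$ such that $\Gamma_{xx}=\mathrm{Id}$, $\Gamma_{zy}\Gamma_{yx}=\Gamma_{zx}$, $(\Gamma_{yx}-\mathrm{Id})\tT_\alpha\subseteq\tT^{<\alpha}$ and
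\begin{equation}\label{eq:model}
\|(\Gamma_{yx}\tau)^\beta\|\le\|\Gamma\|\,\|\tau\|\,\|y-x\|_\s^{\alpha-\beta}\qquad\text{for }\tau\in\tT_\alpha,\ \beta<\alpha,\ \|y-x\|_\s\le1\,,
\end{equation}
with a constant $\|\Gamma\|<\infty$. This is the assumption of \cite{HL}; in \cite{MP} the bound is imposed at all distances. No other property is used, and the maps $\Pi_x$ play no role. Every regularity structure carries the \emph{trivial model} $\Gamma=\mathrm{Id}$, $\Pi=0$. The maps $\tau\mapsto(\Gamma_{yx}\tau)^{>\alpha}$ on $\tT^{>\alpha}$ again have the properties above, and we call them the \emph{quotient model}.

Our standing assumption is
\begin{equation}\label{eq:standing}
\delta:=\gamma-\max A>\sigma_Y\,.
\end{equation}
It holds automatically for $p\ge1$ in the Besov case and for $p,q\ge1$ in the Triebel-Lizorkin case. We fix $r<r_Y$ such that $\sigma<\delta$, and put $\Lambda=\gamma-\min A$. At scale $2^{-j}$ we measure elements of $\tT$ by
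\[
|\tau|_j:=\sum_{\alpha\in A}2^{j(\gamma-\alpha)}\|\tau^\alpha\|\,,
\]
so that
\begin{equation}\label{eq:compare}
2^{(m-j)\delta}|\tau|_j\le|\tau|_m\le2^{(m-j)\Lambda}|\tau|_j\qquad\text{for }m\ge j\,.
\end{equation}

\begin{lemma}[Transport]\label{lem:transport}
There are $L\ge0$ and $\kappa\in(0,1]$, depending only on $A,\gamma,\s$, such that for all $x,y,j,\tau$
\[
|\Gamma_{yx}\tau|_j\lesssim\omega_j(y-x)^L|\tau|_j\,,\qquad
|\Gamma_{yx}\tau-\tau|_j\lesssim(2^j\|y-x\|_\s)^\kappa\,\omega_j(y-x)^L|\tau|_j\,.
\]
\end{lemma}

\begin{proof}
Choose $\kappa\le1$ not larger than any gap of $A$. For $\|y-x\|_\s\le1$ both bounds follow from \eqref{eq:model}. Otherwise $2^j\|y-x\|_\s\ge1/2$, and it suffices to prove the first bound. Cut the segment from $x$ to $y$ into $n=\lceil\|y-x\|_\s^{|\s|}\rceil$ equal pieces. Then $\Gamma_{yx}$ is a product of $n$ operators $\mathrm{Id}+N_l$, where the $N_l$ are uniformly bounded and strictly lower the homogeneity. Any product of $\#A$ of the $N_l$ vanishes, so $|\Gamma_{yx}\tau|_0\lesssim n^{\#A}|\tau|_0$. By \eqref{eq:compare} we get $|\Gamma_{yx}\tau|_j\lesssim2^{j\Lambda}n^{\#A}|\tau|_j$, as required.
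\end{proof}

We now fix $K=(|\s|+1)/r+\Lambda+L$. We take $\eps>0$ smaller than each of the positive geometric decay rates that occur below. There are finitely many of them, and they depend only on $A,\gamma,\s,r$.

\begin{definition}\label{def:D}
For a strongly measurable $F:\RR^d\to\tT$ put
\[
R_{yx}=F_y-\Gamma_{yx}F_x\,,\qquad o_j(x)=\fint_{B_j(x)}\dd y\,|R_{yx}|_j\quad(j\ge0)\,.
\]
In the Besov case let
\[
\|F\|_{\DD^\gamma_Y}=\big\||F|_0\big\|_{L^p}+\sum_{\alpha\in A}\bigg(\int_{B_0(0)}\frac{\dd h}{\|h\|_\s^{|\s|}}\,\frac{\|R^\alpha_{\cdot+h,\cdot}\|_{L^p}^q}{\|h\|_\s^{(\gamma-\alpha)q}}\bigg)^{1/q}\,,
\]
with an essential supremum if $q=\infty$. In the Triebel-Lizorkin case let $\|F\|_{\DD^\gamma_Y}=\||F|_0\|_{L^p}+\|o\|_Y$. The space $\DD^\gamma_Y$ consists of the functions with finite norm, modulo equality almost everywhere.
\end{definition}

For $p,q\ge1$ these are the spaces $\DD^\gamma_{p,q}$ of \cite{HL} and, in dyadic form, the spaces of \cite{HR}.

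\section{Transported blocks and paraproducts}\label{sec:para}

\subsubsection*{Transported blocks}

Call a strongly measurable $F:\RR^d\to\tT$ \emph{tempered} if $\omega_0^{-N}|F|_0\in L^1$ for some $N$. For such $F$ and a Schwartz function $\phi$ we define
\[
(\phi\star F)_x:=\int\dd u\,\phi_{x-u}\,\Gamma_{xu}F_u=\Gamma_{x0}\,(\phi*\Gamma_{0\cdot}F)_x\,,\qquad\DG_jF:=\Psi^j\star F\,,\qquad\SG_jF:=\Psi^{<j}\star F\,.
\]
Thus $\star$ is conjugate to ordinary convolution. In particular $\phi\star(\psi\star F)=(\phi*\psi)\star F$, and $\SG_jF\to F$ in $L^1_{\mathrm{loc}}$. Lemma \ref{lem:transport} gives
\begin{equation}\label{eq:star}
|\phi\star F|_j\lesssim\rho_j*|F|_j\qquad\text{for kernels $\phi$ at scale $j$}\,.
\end{equation}
If $\Gamma_{0\cdot}h$ is smooth we put $(\nabla^kh)_x=\Gamma_{x0}\,\partial^k(\Gamma_{0\cdot}h)_x$ and $\nabla_i=\nabla^{e_i}$. These derivatives commute, and
\[
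\partial^k_y(\Gamma_{xy}h_y)=\Gamma_{xy}(\nabla^kh)_y\,,\qquad\nabla^k(\phi\star F)=(\partial^k\phi)\star F\,.
\]
A continuous tempered function $h$ is called \emph{$m$-limited} if $\Gamma_{0\cdot}h$ has its spectrum in $\{\|\xi\|_\s\le2^{m+4}\}$. In that case $\nabla^kh$ is also $m$-limited, and $\SG_jh=h$, $\DG_jh=0$ for $j\ge m+4$. The functions $\DG_mF$ and $\SG_mF$ are $m$-limited.

\begin{lemma}[Bernstein inequality]\label{lem:bern}
If $h$ is $m$-limited and $k\in\NN^d$, then
\[
\big(2^{-m|k|_\s}|\nabla^kh|_m\big)^r\lesssim\eta_m*|h|_m^r\,.
\]
Consequently, with $b=|h|_m$,
\begin{equation}\label{eq:bern}
\sup_{B_m(x)}|\nabla^kh|_m\lesssim2^{m|k|_\s}\M b(x)\,,\qquad\rho_j*b\lesssim2^{(m-j)_+\sigma}\M b\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and a linear functional $\ell$ of norm one on $(\tT,|\cdot|_m)$. The scalar function $g(z)=\ell(\Gamma_{xu}h_u)$, where $u=x+2^{-m\s}z$, has its spectrum in $\{\|\xi\|_\s\le16\}$. Fix a Schwartz function $\chi$ with compact spectrum and $\chi(0)=1$. Then $w=\chi g$ is a Schwartz function with spectrum in a fixed compact set, so that for every $l\in\NN^d$
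\[
\|\partial^lw\|_{L^\infty}\lesssim\|w\|_{L^1}\le\|w\|_{L^\infty}^{1-r}\|w\|_{L^r}^r\,.
\]
Using this first for $l=0$, we obtain $\|\partial^lw\|_{L^\infty}\lesssim\|w\|_{L^r}$ and hence $|\partial^kg(0)|\lesssim\|w\|_{L^r}$. Now $\partial^kg(0)=2^{-m|k|_\s}\ell((\nabla^kh)_x)$, while $|w(z)|^r\lesssim\omega_0(z)^{-|\s|-1}|h_u|_m^r$ by Lemma \ref{lem:transport}. The supremum over $\ell$ gives the first claim, and Lemma \ref{lem:max} gives \eqref{eq:bern}.
\end{proof}

\begin{definition}
The space $\PP^\gamma_Y$ consists of the tempered $F$ for which $\|F\|_{\PP^\gamma_Y}:=\|(|\DG_jF|_j)_j\|_Y$ is finite. We also write $\bB^\gamma_Y(\tT):=\prod_{\alpha<\gamma}B^{\gamma-\alpha}_Y(\tT_\alpha)$.
\end{definition}

\begin{lemma}[Summing limited functions]\label{lem:sum}
Let $h_m$ be $m$-limited for each $m$, put $b_m=|h_m|_m$, and suppose that $b\in Y$. Then $H=\sum_mh_m$ converges absolutely almost everywhere and in $L^1(\omega_0^{-K}\dd x)$, and
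\[
\big\||H|_0\big\|_{L^p}+\|H\|_{\PP^\gamma_Y}\lesssim\|b\|_Y\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:compare} and \eqref{eq:bern},
\[
\sum_{m>j-4}\rho_j*|h_m|_j\lesssim\sum_{m>j-4}2^{-(m-j)(\delta-\sigma)}\M b_m\lesssim b_j^*\,.
\]
For $j=0$ this proves the convergence, since $b_0^*$ is finite almost everywhere. Together with \eqref{eq:star} it also shows that $|\DG_jH|_j\lesssim b^*_j$. Finally $|H|_0\lesssim\sum_m2^{-m\delta}b_m\lesssim b_0^*$, and we conclude by \eqref{eq:FS}.
\end{proof}

In particular every $F\in\PP^\gamma_Y$ lies in $L^p$ and equals $\sum_m\DG_mF$ almost everywhere. For the trivial model, the lemma shows that the elements of $\bB^\gamma_Y(\tT)$ are tempered functions. Hence $\bB^\gamma_Y(\tT)$ is the space $\PP^\gamma_Y$ of the trivial model.

\subsubsection*{Paraproducts}

The paraproducts $P(F,\Gamma^\alpha)$ of \cite{MP} are the components of
\[
P(F,\Gamma)_x:=\sum_{j>0}\iint\dd u\,\dd v\,\Psi^{<j-1}_{x-u}\,\Psi^j_{x-v}\,\Gamma_{vu}F_u\,.
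\]
We set $F^\sharp:=F-P(F,\Gamma)$. As $\int\Psi^j=0$, we may replace $\Gamma_{vu}$ by $\Gamma_{vu}-\mathrm{Id}$ in this formula. By Lemma \ref{lem:transport}, the $j$-th term then has $|\cdot|_0$-norm $\lesssim2^{-j\kappa}(2^{j|\s|}\omega_j^{-N})*|F|_0$ for every $N$. So for tempered $F$ the series converges in a polynomially weighted $L^1$ space, and $P(F,\Gamma)$ is tempered. We also see that $P(F,\Gamma^\alpha)$ depends only on $F^{>\alpha}$. Therefore $P(\cdot,\Gamma)$ is nilpotent, and $F\mapsto F^\sharp$ is a bijection of the tempered functions. We denote its inverse by $f\mapsto f^\flat$.

The next result needs neither the structure condition nor any exclusion of exponents.

\begin{proposition}\label{prop:sharp}
The map $F\mapsto F^\sharp$ is an isomorphism from $\PP^\gamma_Y$ onto $\bB^\gamma_Y(\tT)$.
\end{proposition}

\begin{proof}
Let $F$ be tempered, and put $g_v=\Gamma_{v0}$ and $G_u=\Gamma_{0u}F_u$. The $j$-th term of $P(F,\Gamma)$ is $\Delta_jg\,S_{j-1}G$, and exchanging two finite sums gives
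\[
\sum_{j=1}^n\Delta_jg\,S_{j-1}G=S_{n+1}g\,S_{n-1}G-\sum_{m\le n-2}S_{m+2}g\,\Delta_mG\,.
\]
The operator-valued function $g$ is continuous and grows at most polynomially, so the first term on the right tends to $gG=F$ in $L^1_{\mathrm{loc}}$. Hence, in $L^1_{\mathrm{loc}}$,
\begin{equation}\label{eq:key}
F^\sharp=\sum_mS_{m+2}g\,\Delta_mG=\sum_mE_m\DG_mF\,,\qquad E_m(x):=\int\dd v\,\Psi^{<m+2}_{x-v}\,\Gamma_{vx}\,.
\end{equation}
The first expression shows that the $m$-th term has its ordinary spectrum in $\{\|\xi\|_\s\le2^{m+4}\}$. The operator $E_m(x)-\mathrm{Id}$ strictly lowers the homogeneity, and $|E_m(x)\tau|_m\lesssim|\tau|_m$ by Lemma \ref{lem:transport}. Lemma \ref{lem:sum} for the trivial model therefore gives $\|F^\sharp\|_{\bB^\gamma_Y}\lesssim\|F\|_{\PP^\gamma_Y}$.

We prove the reverse bound for all tempered $F$ by induction on $\#A$, the case $\tT=\{0\}$ being void. Let $\alpha=\min A$ and $h'_m=(\DG_mF)^{>\alpha}$. In the quotient model, $F^{>\alpha}$ has the blocks $h'_m$ and the remainder $(F^\sharp)^{>\alpha}$. Thus $\|(|h'_m|_m)_m\|_Y\lesssim\|F^\sharp\|_{\bB^\gamma_Y}$ by the induction hypothesis. Consider
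\[
h_m:=\DG_mF-(E_m\DG_mF)^\alpha+\Delta_m(F^\sharp)^\alpha=h'_m-(E_mh'_m)^\alpha+\Delta_m(F^\sharp)^\alpha\,.
\]
Since $\Gamma$ acts as the identity on $\tT_\alpha$, the first expression shows that $h_m$ is $m$-limited. By \eqref{eq:key} it also shows that $\sum_mh_m=F$. The second expression gives $\|(|h_m|_m)_m\|_Y\lesssim\|F^\sharp\|_{\bB^\gamma_Y}$, and Lemma \ref{lem:sum} completes the induction.
\end{proof}

We can now define the analogue of the space of \cite{MP} for general $Y$.

\begin{definition}\label{def:B}
The space $\BB^\gamma_Y$ consists of the tempered $F$ such that $F^\sharp\in\bB^\gamma_Y(\tT)$ and, with $Z^k_j$ as in \eqref{eq:Z}, $(Z^k_jF)^\alpha\to0$ almost everywhere whenever $|k|_\s<\gamma-\alpha$. Its norm is $\|F^\sharp\|_{\bB^\gamma_Y}$.
\end{definition}

By Lemma \ref{lem:sum} and Proposition \ref{prop:sharp}, adding the $L^p$ norm of $F$ gives an equivalent norm.

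\section{Characterizing modelled distributions by paraproducts}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider any regularity structure with a model, and let $\gamma\in\RR$ and $Y$ satisfy \eqref{eq:standing}. A function $F$ belongs to $\DD^\gamma_Y$ if and only if it is tempered and
\begin{enumerate}[(i)]
\item $F^\sharp\in\bB^\gamma_Y(\tT)$,
\item $(Z^{e_i}_jF)^\alpha\to0$ almost everywhere whenever $\alpha+\s_i<\gamma$,
\item $\big(\|(Z^{e_i}_jF)^\alpha\|\big)_j\in Y$ whenever $\alpha+\s_i=\gamma$.
\end{enumerate}
With constants that are polynomial in $\|\Gamma\|$, we have
\begin{equation}\label{eq:norms}
\|F\|_{\DD^\gamma_Y}\approx\|F^\sharp\|_{\bB^\gamma_Y}+\sum_{\alpha+\s_i=\gamma}\Big\|\big(\|(Z^{e_i}_jF)^\alpha\|\big)_j\Big\|_Y\,.
\end{equation}
Moreover, a tempered $F$ belongs to $\BB^\gamma_Y$ if and only if it satisfies (i) and (ii). In particular, if $\gamma\notin A_\s$, then $\DD^\gamma_Y=\BB^\gamma_Y$ with equivalent norms.
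\end{theorem}

We first show that modelled distributions can be tested against kernels at scale $j$. For $p<1$ this requires a gain of integrability, which we obtain by imitating piecewise polynomial approximation on dyadic boxes, as in \cite{DP}.

\begin{lemma}\label{lem:osc}
Every $F\in\DD^\gamma_Y$ is tempered, and $O_j(x):=\int\dd y\,\rho_j(x-y)\,|R_{yx}|_j$ satisfies $\|O\|_Y\lesssim\|F\|_{\DD^\gamma_Y}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $a_{-1}=|F|_0$ and $a_m(x)=(\fint_{B_m(x)}\dd y\,|R_{yx}|_m^r)^{1/r}$ for $m\ge0$. We claim that
\[
\|a\|_Y\lesssim\|F\|_{\DD^\gamma_Y}\,.
\]
In the Triebel-Lizorkin case this follows from $a_m\le o_m$. In the Besov case let $n_m(h)=\||R_{\cdot+h,\cdot}|_m\|_{L^p}$. Minkowski's inequality in $L^{p/r}$ gives $\|a_m\|_{L^p}\le\sup_{B_m(0)}n_m$. Let $h\in B_m(0)$. The identity $R_{zx}=R_{zy}+\Gamma_{zy}R_{yx}$ shows that $n_m(h)\lesssim n_m(h')+n_m(h-h')$ for all $h'\in B_m(0)\cap B_m(h)$, a set of measure at least $2^{-m|\s|}$. This settles the case $q=\infty$, and for $q<\infty$ it gives
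\[
\|a_m\|_{L^p}^q\lesssim\sum_{\alpha\in A}2^{m(|\s|+(\gamma-\alpha)q)}\int_{B_m(0)}\dd h\,\|R^\alpha_{\cdot+h,\cdot}\|_{L^p}^q\,.
\]
Summing the geometric series in $m$ under the integral proves the claim.

\emph{Step 2.} For $m\ge0$ let $\mathcal Q_m$ be the partition of $\RR^d$ into the boxes $2^{-m\s}(n+[0,1)^d)$, $n\in\ZZ^d$. These partitions are nested. In each $Q\in\mathcal Q_m$ choose a point $z_Q$ with $a_m(z_Q)^r\le\fint_Qa_m^r$, and put $U_m(y)=\Gamma_{yz_Q}F_{z_Q}$ for $y\in Q$. As $Q\subseteq B_m(z_Q)$,
\begin{equation}\label{eq:approx}
\fint_Q|F-U_m|_m^r\lesssim\fint_Qa_m^r\,.
\end{equation}
On each box of $\mathcal Q_0$ this gives $\int|F-U_m|_0^r\lesssim2^{-m\delta r}\|a\|_Y^r$, so $U_m\to F$ almost everywhere.

Call a function \emph{parallel} on $Q\in\mathcal Q_m$ if it has the form $y\mapsto\Gamma_{y0}\tau$ there. By Lemma \ref{lem:transport}, all values of such a function on $Q$ have comparable $|\cdot|_m$-norms. Put $U_{-1}=0$ and $b_m=|U_m-U_{m-1}|_m$ for $m\ge0$. The difference $U_m-U_{m-1}$ is parallel on each $Q\in\mathcal Q_m$, so $\sup_Qb_m^r\lesssim\fint_Qb_m^r$. This has two consequences. First, $b_m^r\lesssim\eta_m*b_m^r$. Second, using \eqref{eq:approx} for $Q$ and its parent (or the definition of $a_{-1}$ if $m=0$), we get $b_m\lesssim\M a_m+\M a_{m-1}$, and so $\|b\|_Y\lesssim\|a\|_Y$. Lemma \ref{lem:max}(b) now yields
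\begin{equation}\label{eq:tail}
\rho_j*|F-U_j|_j\le\sum_{m>j}2^{-(m-j)\delta}\rho_j*b_m\lesssim b_j^*\,.
\end{equation}
For $j=-1$ this shows that $F$ is tempered and that $\rho_0*|F|_0\lesssim b^*_{-1}$.

\emph{Step 3.} Let $j\ge1$. A box $Q\in\mathcal Q_j$ that meets $B_j(x)$ lies in $B_{j-1}(x)$, and $U_j-\Gamma_{\cdot x}F_x$ is parallel on it. Therefore
\[
\sup_Q|U_j-\Gamma_{\cdot x}F_x|_j^r\lesssim\fint_Q|U_j-F|_j^r+\fint_Q|R_{\cdot x}|_j^r\lesssim\M a_j(x)^r+a_{j-1}(x)^r\,.
\]
With \eqref{eq:tail} we obtain $o_j\lesssim b_j^*+\M a_j+a_{j-1}$, and hence $\|(o_j)_{j\ge1}\|_Y\lesssim\|a\|_Y$.

Now split the integral that defines $O_j(x)$. The ball $B_j(x)$ contributes $\lesssim o_j(x)$. For $1\le l<j$, the shell $B_l(x)\setminus B_{l+1}(x)$ contributes $\lesssim2^{-(j-l)(K-|\s|-\Lambda)}o_l(x)$ by \eqref{eq:compare}. For $y\notin B_1(x)$ we use
\[
\rho_j(x-y)\lesssim2^{-j(K-|\s|)}\rho_0(x-y)\,,\qquad|R_{yx}|_j\lesssim2^{j\Lambda}\big(|F_y|_0+\omega_0(x-y)^L|F_x|_0\big)\,.
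\]
If $j\le0$, these two bounds hold for all $y$. By the choice of $K$ we conclude that, for all $j$,
\[
O_j\lesssim\sum_{l=1}^j2^{-(j-l)}o_l+2^{-j}\big(b^*_{-1}+|F|_0\big)\,,
\]
and the right-hand side has $Y$-norm $\lesssim\|a\|_Y$.
\end{proof}

For a tempered $F$ we use, in this section and the next, the notation
\[
b_j=|\DG_jF|_j\,,\qquad W_{j,i}=2^{-j\s_i}\nabla_i\SG_jF\,,\qquad w_{j,i}=|W_{j,i}|_j\,.
\]

\begin{proposition}\label{prop:grad}
For tempered $F$ we have $\|F\|_{\DD^\gamma_Y}\approx\|F\|_{\PP^\gamma_Y}+\sum_{i=1}^d\|(w_{j,i})_j\|_Y$.
\end{proposition}

\begin{proof}
If $\phi$ is a kernel at scale $j$ with integral zero, then
\begin{equation}\label{eq:meanzero}
(\phi\star F)_x=\int\dd v\,\phi_{x-v}\,\Gamma_{xv}R_{vx}\,,
\end{equation}
and so $|\phi\star F|_j\lesssim O_j$. Thus $b_j+w_{j,i}\lesssim O_j$ for $j\ge0$, and similarly $b_{-1}\lesssim O_{-1}+|F|_0$. Lemma \ref{lem:osc} gives the inequality $\gtrsim$.

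Conversely, suppose that the right-hand side is finite. Lemma \ref{lem:sum} bounds the $L^p$ norm of $F$ and shows that $F=\SG_jF+\sum_{m\ge j}\DG_mF$ outside a null set. Let $j\ge0$ and $y\in B_j(x)$. Integrating the gradient of $\Gamma_{x\cdot}\SG_jF$ along the segment from $x$ to $y$, and applying \eqref{eq:bern} to the $j$-limited functions $W_{j,i}$, we find
\[
|\Gamma_{xy}(\SG_jF)_y-(\SG_jF)_x|_j\lesssim\sum_i\sup_{B_j(x)}w_{j,i}\lesssim\sum_i\M w_{j,i}(x)\,.
\]
So if $x$ and $y$ avoid the null set,
\begin{equation}\label{eq:incr}
|R_{yx}|_j\lesssim\sum_i\M w_{j,i}(x)+\sum_{m\ge j}2^{-(m-j)\delta}\big(b_m(x)+b_m(y)\big)\,.
\end{equation}
In the Triebel-Lizorkin case we average over $y$, and \eqref{eq:bern} gives $o_j\lesssim\sum_i\M w_{j,i}+b_j^*$. In the Besov case we take $y=x+h$ and obtain, with $t=\min(1,p)$,
\begin{equation}\label{eq:incrLp}
\sup_{h\in B_j(0)}\big\||R_{\cdot+h,\cdot}|_j\big\|_{L^p}^t\lesssim\sum_i\|w_{j,i}\|_{L^p}^t+\sum_{m\ge j}2^{-(m-j)\delta t}\|b_m\|_{L^p}^t\,.
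\end{equation}
Splitting the integral in Definition \ref{def:D} into the shells $B_j(0)\setminus B_{j+1}(0)$ and taking the $\ell^{q/t}$ norm of \eqref{eq:incrLp} finishes the proof.
\end{proof}

It remains to see which components of $W_{j,i}$ are already controlled by the blocks.

\begin{lemma}\label{lem:three}
Let $F\in\PP^\gamma_Y$, $\alpha\in A$, $i\in\{1,\dots,d\}$ and $\theta=\gamma-\alpha-\s_i$. If $\theta<0$, or if $\theta>0$ and $(\nabla_i\SG_jF)^\alpha\to0$ almost everywhere, then $|W_{j,i}^\alpha|_j\lesssim b_j^*$ almost everywhere. If $\theta=0$, then $|W_{j,i}^\alpha|_j\lesssim\sum_{m<j}\M b_m$.
\end{lemma}

\begin{proof}
Put $u_m=(\nabla_i\DG_mF)^\alpha$. Then $|W^\alpha_{j,i}|_j=2^{j\theta}\|\sum_{m<j}u_m\|$, and $\|u_m\|\lesssim2^{-m\theta}\M b_m$ by \eqref{eq:bern}. This covers $\theta\le0$. For $\theta>0$, the hypothesis lets us replace $\sum_{m<j}u_m$ by $-\sum_{m\ge j}u_m$.
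\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F\in\DD^\gamma_Y$. By Lemma \ref{lem:osc} and Propositions \ref{prop:grad} and \ref{prop:sharp}, $F$ is tempered and $\|F^\sharp\|_{\bB^\gamma_Y}\lesssim\|F\|_{\DD^\gamma_Y}$. Directly from \eqref{eq:Z},
\begin{equation}\label{eq:Zbound}
\|(Z^k_jF)^\alpha\|\lesssim2^{-j(\gamma-\alpha-|k|_\s)}O_j\,.
\end{equation}
In view of \eqref{eq:ae} and Lemma \ref{lem:osc}, this gives $F\in\BB^\gamma_Y$, conditions (ii) and (iii), and the inequality $\gtrsim$ in \eqref{eq:norms}.

For the converse we use induction on $\#A$. Let $F$ be tempered and satisfy (i)--(iii), and suppose that the right-hand side of \eqref{eq:norms} is at most $1$. Then $\|b\|_Y\lesssim1$ by Proposition \ref{prop:sharp}, and by Proposition \ref{prop:grad} we have to show that $\|(w_{j,i})_j\|_Y\lesssim1$ for each $i$.

Let $\alpha=\min A$. The function $F^{>\alpha}$ satisfies (i)--(iii) in the quotient model, so by the induction hypothesis it is a modelled distribution of norm $\lesssim1$ there. Proposition \ref{prop:grad} for the quotient model bounds the components $W_{j,i}^{>\alpha}$. Lemma \ref{lem:osc} for the quotient model shows that
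\[
O'_j(x):=\int\dd v\,\rho_j(x-v)\,|R_{vx}^{>\alpha}|_j
\]
satisfies $\|O'\|_Y\lesssim1$. By \eqref{eq:Z} and \eqref{eq:meanzero},
\[
(\nabla_i\SG_jF-Z^{e_i}_jF)_x=\int\dd v\,\partial_i\Psi^{<j}_{x-v}\,(\Gamma_{xv}-\mathrm{Id})R_{vx}\,.
\]
Since $\Gamma_{xv}-\mathrm{Id}$ vanishes on $\tT_\alpha$, only $R^{>\alpha}_{vx}$ contributes. With $\theta=\gamma-\alpha-\s_i$ we thus have
\begin{equation}\label{eq:twoforms}
2^{j\theta}\,\big\|(\nabla_i\SG_jF)^\alpha-(Z^{e_i}_jF)^\alpha\big\|\lesssim O'_j\,.
\end{equation}
If $\theta<0$, Lemma \ref{lem:three} bounds the remaining component $W_{j,i}^\alpha$. If $\theta>0$, then (ii), \eqref{eq:twoforms} and \eqref{eq:ae} give $(\nabla_i\SG_jF)^\alpha\to0$ almost everywhere, and Lemma \ref{lem:three} applies again. If $\theta=0$, then \eqref{eq:twoforms} gives $|W_{j,i}^\alpha|_j\lesssim\|(Z^{e_i}_jF)^\alpha\|+O'_j$, and we use (iii). This completes the induction. The model enters the constants only through a bounded number of applications of Lemma \ref{lem:transport}, whose constant is polynomial in $\|\Gamma\|$.

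Finally, suppose that $F$ is tempered and satisfies only (i) and (ii). Choose $\gamma'<\gamma$ such that $\gamma'-\max A>\sigma_Y$ and $[\gamma',\gamma)$ does not meet $A+\NN$. Then $F$ satisfies (i) and (ii) for $\gamma'$, and (iii) is void for $\gamma'$. So $F\in\DD^{\gamma'}_Y\subseteq\BB^{\gamma'}_Y$. The structure conditions in Definition \ref{def:B} for $\gamma'$ and for $\gamma$ are the same, whence $F\in\BB^\gamma_Y$. The reverse implication holds by definition.
\end{proof}

Applying Proposition \ref{prop:grad} and \eqref{eq:ae} with the exponent $\gamma'$ of the last paragraph, we also obtain
\begin{equation}\label{eq:flat}
(\nabla_i\SG_jF)^{<\gamma-\s_i}\to0\quad\text{almost everywhere, for all }F\in\BB^\gamma_Y\text{ and all }i\,.
\end{equation}

\begin{remark}
For $p=q=\infty$ the series $\sum_m\DG_mF$ converges uniformly, so $F$ has a continuous representative. For this representative, \eqref{eq:Zbound} with the exponent $\gamma'$ gives the structure condition at every point. Our spaces are then those of \cite{MP}, and Theorem \ref{thm:main} contains \eqref{eq:MP}.
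\end{remark}

\begin{remark}
Assumption \eqref{eq:standing} cannot be dropped. Take the trivial model on $\tT=\tT_0=\CC$, the Besov case with $p<1$, and $0<\gamma<\min(1,\sigma_Y)$. Let $\chi\ge0$ be a nonzero test function and $f_n=2^{n|\s|}\chi(2^{n\s}\cdot)$. Then $\|f_n(\cdot+h)-f_n\|_{L^p}\lesssim2^{-n\sigma_Y}\min(1,2^n\|h\|_\s)$. Hence $\sum_{n\ge0}f_n$ belongs to $\DD^\gamma_Y$, although it is not locally integrable.
\end{remark}

\section{The exceptional exponents}\label{sec:exc}

We have seen that $\DD^\gamma_Y\subseteq\BB^\gamma_Y$ for every $\gamma$. We now show that no point can be removed from the exceptional set $A_\s$, and we measure the gap between the two spaces.

\begin{theorem}\label{thm:exc}
Let $\gamma\in A_\s$ and assume \eqref{eq:standing}.
\begin{enumerate}[(a)]
\item For the trivial model on any regularity structure, $\DD^\gamma_Y\ne\BB^\gamma_Y$ for $Y=\ell^q(L^\infty)$ and all $q$.
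\item For the polynomial regularity structure with its canonical model, $\DD^\gamma_Y\ne\BB^\gamma_Y$ for all $Y$.
\item Let $Y=\ell^q(L^p)$ and $\nu=(1/\min(1,p)-1/q)_+$. For any model, $F\in\BB^\gamma_Y$, $\alpha\in A$ and $0<\|h\|_\s\le1$,
\[
\|R^\alpha_{\cdot+h,\cdot}\|_{L^p}\lesssim\|F\|_{\BB^\gamma_Y}\,\|h\|_\s^{\gamma-\alpha}\,\big(1+\big|\log\|h\|_\s\big|\big)^\nu\,.
\]
For $p=q=\infty$ the exponent $\nu=1$ cannot be lowered.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $\gamma=\alpha+\s_i$ and choose $0\ne\tau\in\tT_\alpha$. Let $F=f\tau$ with
\[
f(x)=\sum_{n\ge1}c_n\,2^{-n\s_i}\,e^{2\pi\ii\,2^{n\s_i}x_i}\,,
\]
where $c=(1,0,0,\dots)$ if $q<\infty$ and $c=(1,1,\dots)$ if $q=\infty$. The function $S_jf$ is the sum of the terms with $n\le j$, so $f\in B^{\s_i}_Y(\CC)$. For the trivial model, $F^\sharp=F$ and $Z^{e_l}_jF=\partial_lS_jF$. Thus (i) holds, and so does (ii), because $f$ depends only on $x_i$. But $\|\partial_iS_jf\|_{L^\infty}=2\pi\sum_{n\le j}c_n$ is not in $\ell^q$, so (iii) fails.

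(b) Here $\tT$ is spanned by the $X^l$ with $|l|_\s<\gamma$, the model is $\Gamma_{yx}X^l=(X+y-x)^l$, and $\gamma=|k|_\s$ for some $k\ne0$. For $f\in B^\gamma_Y(\CC)$ put $F=\sum_{|l|_\s<\gamma}\partial^lf\,X^l/l!$. Since $\Psi^j$ annihilates polynomials for $j\ge0$, we have $F^\sharp=F$, and (i) follows from \eqref{eq:bern} for the trivial model. The coefficient of $X^l/l!$ in $Z^{e_i}_jF$ is
\[
S_j\partial^{l+e_i}f-\partial^{l+e_i}f\quad\text{if }|l|_\s+\s_i<\gamma\,,\qquad S_j\partial^{l+e_i}f\quad\text{if }|l|_\s+\s_i=\gamma\,.
\]
So (ii) holds, while (iii) requires $(S_j\partial^kf)_j\in Y$. For $q<\infty$ this fails for every nonzero Schwartz function with compact spectrum.

For $q=\infty$ let $\xi_n=2^{n\s}(1,\dots,1)$ and $f(x)=\chi(x)\sum_{n\ge1}2^{-n\gamma}e^{2\pi\ii\,\xi_n\cdot x}$, where the Fourier transform of $\chi\ne0$ is a nonnegative test function supported in $(0,c)^d$. For small $c>0$, the function $\chi$ has no zero in $[0,1]^d$, and $S_jf$ is the sum of the terms with $n\le j$. In particular $f\in B^\gamma_Y(\CC)$. Up to an error that is bounded in $L^p$ uniformly in $j$, the function $S_j\partial^kf$ is a fixed nonzero multiple of $\chi\,t_j$, where $t_j(x)=\sum_{n=1}^je^{2\pi\ii\,\xi_n\cdot x}$. On $[0,1]^d$ we have $\|t_j\|_{L^2}^2=j$ and $\|t_j\|_{L^4}^4\le2j^2$, so H\"older's inequality gives $\|t_j\|_{L^p}\gtrsim\sqrt j$. Hence (iii) fails.

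(c) By \eqref{eq:flat} and Lemma \ref{lem:three} we have $w_{j,i}\lesssim b^*_j+\sum_{m<j}\M b_m$. H\"older's inequality in $m$ gives $\|w_{j,i}\|_{L^p}\lesssim(1+j)^\nu\|b\|_Y$ for $j\ge0$. Insert this into \eqref{eq:incrLp}, with $2^{-j-1}<\|h\|_\s\le2^{-j}$. For the last claim take $f$ from (a) with $q=\infty$. If the bound held with an exponent $\nu'\in[0,1)$, we would get
\[
2\pi j=|\partial_iS_jf(0)|=\Big|\int\dd v\,\partial_i\Psi^{<j}_{-v}\,(f_v-f_0)\Big|\lesssim(1+j)^{\nu'}\,,
\]
which is false for large $j$.
\end{proof}

One might guess from (a) and (b) that the spaces differ for every model when $\gamma\in A_\s$. This is not so, because a model that is far from polynomial at all scales forces condition (iii). The following notion is a higher order variant of the H\"older roughness of Hairer and Pillai \cite{HP}.

\begin{definition}
The model is \emph{rough at level $\alpha\in A$} if for every $n$ there is $c>0$ such that
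\begin{equation}\label{eq:rough}
\sup_{y\in B_j(x)}|\Gamma_{xy}\tau-Q(y)|_j\ge c\,|\tau|_j
\end{equation}
for all $x\in\RR^d$, $j\ge0$, $\tau\in\tT_\alpha$ and all polynomials $Q:\RR^d\to\tT$ of degree less than $n$.
\end{definition}

\begin{theorem}\label{thm:rough}
Assume \eqref{eq:standing}. If the model is rough at each level $\alpha\in A$ of the form $\gamma-\s_i$, then $\DD^\gamma_Y=\BB^\gamma_Y$ with equivalent norms.
\end{theorem}

\begin{proof}
Fix an integer $n\ge\Lambda$. We first note that the supremum in \eqref{eq:rough} may be replaced by the $L^r$ mean over $B_j(x)$, at the cost of decreasing $c$. Indeed, let $|\tau|_j=1$ and suppose that this mean is at most $1$. Then the $L^r$ mean of $|Q|_j$ is $\lesssim1$. All quasi-norms on the scalar polynomials of degree less than $n$ are equivalent. After rescaling and testing with linear functionals, this gives $|\partial_iQ|_j\lesssim2^{j\s_i}$ on $B_j(x)$. By Lemma \ref{lem:transport}, the values of $\Gamma_{x\cdot}\tau-Q$ at two points $y,y'\in B_j(x)$ therefore differ by $\lesssim(2^j\|y-y'\|_\s)^\kappa$ in $|\cdot|_j$. So $|\Gamma_{x\cdot}\tau-Q|_j\ge c/2$ on a fixed proportion of $B_j(x)$.

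Now let $F\in\BB^\gamma_Y$. By \eqref{eq:flat}, Lemma \ref{lem:three} and Proposition \ref{prop:grad}, it suffices to bound $W^\alpha$, where $W=W_{j,i}$, $j\ge0$ and $\alpha=\gamma-\s_i\in A$. The other components satisfy
\begin{equation}\label{eq:r1}
|W_y-W_y^\alpha|_j\lesssim b^*_j(y)\qquad\text{for almost every }y\,.
\end{equation}
Fix $x$ and let $y\in B_j(x)$. If $k_1+\dots+k_d=n$, then \eqref{eq:compare} and \eqref{eq:bern} give
\[
2^{-j|k|_\s}|(\nabla^kW)_y|_j\lesssim\sum_{m<j}2^{-(j-m)(|k|_\s+\s_i-\Lambda)}\M b_m(x)\lesssim b_j^*(x)\,.
\]
So the Taylor polynomial $Q$ of degree $n-1$ of $\Gamma_{x\cdot}W$ at $x$ satisfies
\begin{equation}\label{eq:r2}
|\Gamma_{xy}W_y-Q(y)|_j\lesssim b_j^*(x)\,.
\end{equation}
Next, for $m<j$ and $h=\nabla_i\DG_mF$, Lemma \ref{lem:transport} and \eqref{eq:bern} give
\[
|h_y-h_x|_m\le|h_y-\Gamma_{xy}h_y|_m+|\Gamma_{xy}h_y-h_x|_m\lesssim2^{-(j-m)\kappa}\,2^{m\s_i}\,\M b_m(x)\,.
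\]
Taking the component of homogeneity $\alpha=\gamma-\s_i$ and summing over $m<j$, we get
\begin{equation}\label{eq:r3}
|W_y^\alpha-W_x^\alpha|_j\lesssim b_j^*(x)\,.
\end{equation}
Together, \eqref{eq:r1}--\eqref{eq:r3} show that $|\Gamma_{xy}W^\alpha_x-Q(y)|_j\lesssim b^*_j(x)+b_j^*(y)$ for almost every $y\in B_j(x)$. Roughness, in its $L^r$ form, yields $|W^\alpha_x|_j\lesssim b_j^*(x)+\M b_j^*(x)$. We conclude by \eqref{eq:FS}.
\end{proof}

\begin{example}
Let $d=\s=1$, $\beta\in(0,1)$ and $g(x)=\sum_{l\ge0}2^{-l\beta}e^{2\pi\ii\,2^lx}$, a $\beta$-H\"older function. Let $\tT$ be spanned by $\uu,\tau,X$, of homogeneities $0,\beta,1$, with
\[
\Gamma_{yx}\tau=\tau+(g_y-g_x)\uu\,,\qquad\Gamma_{yx}X=X+(y-x)\uu\,.
\]
This model is rough at level $\beta$. To see this, we may assume $n\ge6$. Apply the $n$-th order difference with step $2^{-m-1}$, where $m=j+n$, at the point $x$. It involves only points of $B_j(x)$, and it annihilates both the polynomials of degree less than $n$ and the terms of $g$ with $l>m$. Its value on $g$ has modulus at least
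\[
2^n2^{-m\beta}\Big(1-\sum_{t\ge1}2^t\sin^n(2^{-t-1}\pi)\Big)\ge2^{n-1}2^{-m\beta}\,.
\]
Thus $\sup_{B_j(x)}|g-Q|\ge2^{-m\beta-1}$ for all scalar polynomials $Q$ of degree less than $n$, which gives \eqref{eq:rough}. Hence $\DD^\gamma_Y=\BB^\gamma_Y$ at the exceptional exponent $\gamma=1+\beta$. For $p=q=\infty$ this space contains $\chi g\,\uu+\chi\,\tau+\chi'g\,X$ for every test function $\chi$.
\end{example}

We do not claim that roughness is necessary for the identity at an exceptional exponent. Whether or not the identity holds for a given model, Theorem \ref{thm:main} describes $\DD^\gamma_Y$.

\section{Solving the structure condition}\label{sec:free}

By Proposition \ref{prop:sharp}, the remainder of an element of $\PP^\gamma_Y$ can be prescribed freely. For modelled distributions the structure condition ties some components to the others. We now eliminate these components when $\tT$ admits multiplication by polynomials. We put $\tT_\alpha=\{0\}$ for $\alpha\notin A$.

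\begin{definition}\label{def:free}
We say that \emph{polynomials act freely} if there are commuting bounded operators $X_i:\tT_\alpha\to\tT_{\alpha+\s_i}$, defined for $\alpha+\s_i<\gamma$, and closed subspaces $\V_\alpha\subseteq\tT_\alpha$ with the following properties:
\begin{itemize}
\item For every real $\alpha<\gamma$, the map $(v_k)_k\mapsto\sum_kX^kv_k$ is a bijection from $\bigoplus_{k\in\NN^d}\V_{\alpha-|k|_\s}$ onto $\tT_\alpha$.
\item $\Gamma_{yx}X_i\tau=(X_i+y_i-x_i)\Gamma_{yx}\tau$ for all $\tau\in\tT^{<\gamma-\s_i}$.
\end{itemize}
\end{definition}

The space $\V=\bigoplus_\alpha\V_\alpha$ need not be invariant under $\Gamma$. For the structures of decorated trees in \cite{BHZ}, one can take the span of the trees without a polynomial decoration at the root. Another example is the tensor product of an arbitrary structure with the polynomial one, as in \cite{ST}.

\begin{theorem}\label{thm:free}
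Assume \eqref{eq:standing}, let $\gamma\notin A_\s$, and suppose that polynomials act freely. Then
\begin{equation}\label{eq:param}
f\longmapsto\sum_{k\in\NN^d}\frac{X^k}{k!}\,\lim_{j\to\infty}\big(\nabla^k\SG_jf^\flat\big)^{<\gamma-|k|_\s}\,,
\end{equation}
with limits taken almost everywhere, is an isomorphism from $\bB^\gamma_Y(\V)=\prod_{\alpha<\gamma}B^{\gamma-\alpha}_Y(\V_\alpha)$ onto $\DD^\gamma_Y$.
\end{theorem}

For the rest of this section we work under the hypotheses of the theorem. Let $\Sigma=\{\gamma-|k|_\s:k\in\NN^d\}$. We claim that
\begin{equation}\label{eq:gap}
\alpha\le\lambda-\delta\quad\text{or}\quad\alpha>\lambda\qquad\text{for all }\alpha\in A,\ \lambda\in\Sigma\,.
\end{equation}
Let $\lambda=\gamma-|k|_\s$. If $\alpha<\lambda$, then $X^k\tT_\alpha\ne\{0\}$, so $\alpha+|k|_\s\le\max A=\gamma-\delta$. If $\alpha=\lambda$, then some $k_i$ is positive and $X^{k-e_i}\tT_\alpha\ne\{0\}$. This gives $\gamma-\s_i\in A$, which is excluded.

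For $\lambda\in\Sigma$ put $|\tau|_{j,\lambda}=2^{j(\lambda-\gamma)}|\tau|_j$. Let $\PP^\lambda_Y$ be the space of Section \ref{sec:para} for the exponent $\lambda$ and the $\Gamma$-invariant subspace $\tT^{<\lambda}$. By \eqref{eq:gap}, all results of that section apply to it.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\lambda\in\Sigma$, let $h_m:\RR^d\to\tT$ be $m$-limited, put $b_m=|h_m|_{m,\lambda}$, and suppose that $b\in Y$. Then $H=\sum_mh_m^{<\lambda}$ satisfies $\|H\|_{\PP^\lambda_Y}\lesssim\|b\|_Y$, and almost everywhere
\[
\lim_{j\to\infty}(\nabla_i\SG_jH)^{<\lambda-\s_i}=\sum_m(\nabla_ih_m)^{<\lambda-\s_i}\,.
\]
\end{lemma}

\begin{proof}
Consider
\[
H_j:=\sum_{m>j-4}h_m^{<\lambda}-\sum_{m\le j-4}h_m^{>\lambda}=H-\sum_{m\le j-4}h_m\,.
\]
By \eqref{eq:gap}, the terms of the first sum have $|\cdot|_{j,\lambda}$-norm $\lesssim2^{-(m-j)\delta}b_m$, and those of the second have norm at most $2^{-(j-m)\eps}b_m$. As in Lemma \ref{lem:sum}, \eqref{eq:bern} shows that the series converges absolutely and that $\rho_j*|H_j|_{j,\lambda}\lesssim b_j^*$. Since $\DG_jH=\DG_jH_j$, the first claim follows from \eqref{eq:star}. Moreover
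\[
\nabla_i\SG_jH=\sum_{m\le j-4}\nabla_ih_m+\nabla_i\SG_jH_j\,,\qquad|\nabla_i\SG_jH_j|_{j,\lambda-\s_i}\lesssim b_j^*\,.
\]
By \eqref{eq:ae}, the components of $\nabla_i\SG_jH_j$ below $\lambda-\s_i$ tend to zero almost everywhere. The remaining series converges by the first part, applied with the exponent $\lambda-\s_i$, because $|\nabla_ih_m|_{m,\lambda-\s_i}\lesssim\M b_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
\emph{Step 1: derivatives and multiplications.} For $\lambda\in\Sigma$ and $H\in\PP^\lambda_Y$ put
\[
D_iH:=\lim_{j\to\infty}(\nabla_i\SG_jH)^{<\lambda-\s_i}\,.
\]
Lemma \ref{lem:trunc}, applied successively to the sequences $(\nabla^k\DG_mH)_m$, shows that $D_i:\PP^\lambda_Y\to\PP^{\lambda-\s_i}_Y$ is bounded, that the $D_i$ commute, and that
\[
D^kH=\sum_m(\nabla^k\DG_mH)^{<\lambda-|k|_\s}\,.
\]
Since $\gamma\notin A_\s$, Proposition \ref{prop:grad}, Lemma \ref{lem:three} and \eqref{eq:flat} give, with equivalent norms,
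\begin{equation}\label{eq:kernel}
\DD^\gamma_Y=\{H\in\PP^\gamma_Y:D_1H=\dots=D_dH=0\}\,.
\end{equation}

Next let $\mu=\lambda-\s_l$, $H\in\PP^\mu_Y$ and $b_m=|\DG_mH|_{m,\mu}$. By Definition \ref{def:free},
\begin{equation}\label{eq:leibniz}
\phi\star(X_lH)=X_l(\phi\star H)+(x_l\phi)\star H\,.
\end{equation}
Let $\zeta$ be either $2^{j\s_l}x_l\Psi^j$ or $2^{j(\s_l-\s_i)}\partial_i(x_l\Psi^{<j})$. This is a kernel at scale $j$. Its spectrum lies in $\{\|\xi\|_\s\le2^{j+2}\}$ and, for $j\ge0$, also in $\{\|\xi\|_\s\ge2^j\}$. Hence $\zeta\star H=\sum_{|m-j|\le2}\zeta\star\DG_mH$, and $|\zeta\star H|_{j,\mu}\lesssim b_j^*$ by \eqref{eq:star} and \eqref{eq:bern}. In other words,
\[
|(x_l\Psi^j)\star H|_{j,\lambda}\lesssim b_j^*\,,\qquad|\partial_i(x_l\Psi^{<j})\star H|_{j,\lambda-\s_i}\lesssim b_j^*\,.
\]
The first bound and \eqref{eq:leibniz} show that $X_l:\PP^{\lambda-\s_l}_Y\to\PP^\lambda_Y$ is bounded. Now take $\phi=\partial_i\Psi^{<j}$ in \eqref{eq:leibniz}, and use $x_l\partial_i\Psi^{<j}=\partial_i(x_l\Psi^{<j})-\delta_{il}\Psi^{<j}$, where $\delta_{il}$ is the Kronecker symbol. Projecting onto $\tT^{<\lambda-\s_i}$ and letting $j\to\infty$, the second bound and \eqref{eq:ae} give
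\begin{equation}\label{eq:weyl}
D_iX_l=X_lD_i-\delta_{il}\,.
\end{equation}

\emph{Step 2: a projection.} We use the classical Taylor projection onto the horizontal sections of a flat connection (compare \cite{Katz}):
\[
J:=\sum_{k\in\NN^d}\frac{X^kD^k}{k!}\ :\ \PP^\gamma_Y\to\PP^\gamma_Y\,.
\]
The sum is finite, because $\PP^\lambda_Y=\{0\}$ for $\lambda\le\min A$. The map \eqref{eq:param} is $f\mapsto Jf^\flat$. By \eqref{eq:weyl},
\[
D_iX^k=X^kD_i-k_iX^{k-e_i}\,,\qquad D^kX_l=X_lD^k-k_lD^{k-e_l}\,.
\]
Inserting these identities and shifting the index $k$, we find $D_iJ=0$ and $JX_l=0$. Put $\mathcal N=\sum_lX_l\PP^{\gamma-\s_l}_Y$. By \eqref{eq:kernel}, $J$ is a bounded projection onto $\DD^\gamma_Y$. It vanishes on $\mathcal N$, and $H-JH\in\mathcal N$ for all $H\in\PP^\gamma_Y$.

\emph{Step 3: a second complement of $\mathcal N$.} Let $\lambda\in\Sigma$. Every $f\in\bB^\lambda_Y(\tT)$ can be written uniquely as $f=\sum_kX^kf_k$ with $f_k\in\bB^{\lambda-|k|_\s}_Y(\V)$, and the maps $f\mapsto f_k$ are bounded. By Proposition \ref{prop:sharp} and Step 1,
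\[
\Theta_\lambda f:=\sum_kX^kf_k^\flat
\]
defines a bounded map $\bB^\lambda_Y(\tT)\to\PP^\lambda_Y$. If $f$ takes values in $\tT_\alpha$, then $(\Theta_\lambda f)^\sharp-f$ takes values in $\tT^{<\alpha}$. So $f\mapsto(\Theta_\lambda f)^\sharp$ differs from the identity by a bounded nilpotent operator, and $\Theta_\lambda$ is an isomorphism.

Since $X_l\Theta_{\gamma-\s_l}=\Theta_\gamma X_l$, the map $\Theta_\gamma$ sends $\{f:f_0=0\}$ onto $\mathcal N$. Thus $\pi H:=(\Theta_\gamma^{-1}H)_0$ defines a bounded map $\PP^\gamma_Y\to\bB^\gamma_Y(\V)$ with kernel $\mathcal N$, and $\pi f^\flat=f$ for $f\in\bB^\gamma_Y(\V)$. By Step 2 we get $\pi Jf^\flat=f$. Conversely, if $F\in\DD^\gamma_Y$, then $F-(\pi F)^\flat\in\mathcal N$, and so $J(\pi F)^\flat=JF=F$. Hence the restriction of $\pi$ to $\DD^\gamma_Y$ is the bounded inverse of \eqref{eq:param}.
\end{proof}

\end{document}
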